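\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{The Steenrod problem for polynomial components of cohomology rings}
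\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen and Grodal determined the polynomial algebras on finitely many
even degree generators that are cohomology rings of spaces, for Noetherian
coefficient rings of finite Krull dimension. We show that their list also
governs the polynomial pieces of other cohomology rings. If the integral
cohomology of a space is finitely generated and torsion free, then every
polynomial quotient by a minimal prime is the cohomology of a product of
copies of $\mathbb{C}P^\infty$, $B\SU(n)$ and $B\Sp(n)$. This solves
Steenrod's problem over $\Z$ for finitely generated free graded-commutative
rings, and for Stanley--Reisner rings whose degree $4$ generators have
pairwise trivial products. The corresponding theorem holds over any torsion
free coefficient ring. We also prove the Andersen--Grodal classification
itself over every commutative ring.
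\end{abstract}

\maketitle

\section{Introduction}

Steenrod's question \cite{St} of which polynomial rings are cohomology
rings was answered by Andersen and Grodal \cite{AG}. We prove that their
answer remains valid when only one irreducible component of the cohomology
ring is known to be polynomial.

\begin{thm}\label{mainZ}
Let $Y$ be a connected space such that $H^*(Y;\Z)$ is finitely generated as
a ring and torsion free as a group, and let $\fp$ be a minimal prime ideal.
If $H^*(Y;\Z)/\fp$ is a graded polynomial ring, then it is a tensor product
of rings of the form $\Z[x_2]$, $\Z[x_4,x_6,\ldots,x_{2n}]$ and
$\Z[x_4,x_8,\ldots,x_{4n}]$.
\end{thm}

The case $\fp=0$ is \cite[Thm.~1.1]{AG}. Before giving the general
statement we review what was known.

After the work of Adams--Wilkerson \cite{AW} and Dwyer--Miller--Wilkerson
\cite{DMW}, Notbohm \cite{No} classified the polynomial cohomology rings
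over $\F_p$ for $p$ odd. The main theorem of \cite{AG} treats even degree
generators over a ring $R$, provided that either $R$ is Noetherian of finite
Krull dimension or the space has finite type. Odd degree polynomial
generators over $\F_2$ are treated in \cite{AG2}. These two papers depend on
the fact that the $p$--completed loop space is a $p$--compact group, which
fails as soon as one multiplies the space by $S^3$. Exterior generators do
lead to new phenomena over $\F_p$; see Aguad\'e--Broto--Notbohm \cite{ABN}.
Among rings with several components, Stanley--Reisner rings have been
studied by Takeda \cite{Ta}, Stanley--Takeda \cite{ST} and Hu--Stanley
\cite{HS}. Takeda decided their realizability over $\Z$ when any two
distinct generators of the same degree $2^i$, $i\geq2$, have product zero.

From now on a \emph{polynomial algebra} has finitely many generators, of
positive even degrees, and its \emph{type} is the multiset of these degrees.
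A type is \emph{$p$--admissible} if it is a union of multisets allowed at
$p$ by Table~\ref{table}. In the last line, an irreducible finite
$\Q_p$--reflection group is \emph{exotic} if its character field is not
$\Q$, and its degrees are those of its basic invariants, linear forms having
degree $2$. That line is made explicit in \cite[Tables~2 and~3]{AG}.

\begin{table}[ht]
\[
\begin{array}{c|c|c}
\text{Source}&\text{Degrees}&\text{Primes}\\ \hline
S^1&2&\text{all}\\
\SU(n)&4,6,\ldots,2n&\text{all}\\
\Sp(n)&4,8,\ldots,4n&\text{all}\\
\Spin(2n)&4,8,\ldots,4(n-1),\,2n&p\geq3\\
G_2&4,12&p\geq3\\
F_4&4,12,16,24&p\geq5\\
E_6&4,10,12,16,18,24&p\geq5\\
E_7&4,12,16,20,24,28,36&p\geq5\\
E_8&4,16,24,28,36,40,48,60&p\geq7\\
\text{exotic $W$ over $\Q_p$}&\text{the degrees of $W$}&p\geq3
\end{array}
\]
\caption{The Andersen--Grodal list}\label{table}
\end{table}

Call a graded $R$--algebra \emph{realizable} if it is isomorphic to
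$H^*(Y;R)$ for some space $Y$. Let $A$ be a finitely generated graded
$R$--algebra. We call a polynomial $R$--algebra $P$ a \emph{face} of $A$ if
there is a graded surjection $A\to P$ with the following property: for every
homomorphism from $R$ to a field $k$ of characteristic zero, the kernel of
$A\otimes_Rk\to P\otimes_Rk$ is the radical of a sum of one or more
associated primes. A surjection with nilpotent kernel has this property. For
$R=\Z$, so does a surjection whose kernel is a minimal prime or a sum of
minimal primes.

\begin{thm}\label{main}
Let $R$ be any commutative ring, $\mathcal P$ the set of prime numbers that
are not invertible in $R$, and $P$ a polynomial $R$--algebra. The following
are equivalent.
\begin{enumerate}
\item $P$ is realizable.
\item The type of $P$ is $p$--admissible for every $p\in\mathcal P$.
\end{enumerate}
Suppose that $p^a\notin p^{a+1}R$ for all $p\in\mathcal P$ and $a\geq0$,
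as is the case when the additive group of $R$ is torsion free. Then these
conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $P$ is a face of a realizable $R$--algebra that is finitely generated
as an algebra and free over $R$ in each degree.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is \cite[Thm.~1.2]{AG} with its hypotheses
on $R$ removed. Our main contribution is the implication
$(3)\Rightarrow(2)$. It is false for $R=\F_p$, $p$ odd, and it is false for
$R=\Z$ without freeness; see Remark~\ref{sharp}. It yields two further
classifications.

\begin{cor}\label{free}
Let $R$ be a torsion free commutative ring, $P$ a polynomial $R$--algebra,
and $\Lambda$ an exterior algebra on finitely many odd degree generators.
Then $P\otimes_R\Lambda$ is realizable if and only if $P$ is. In particular,
a finitely generated free graded-commutative ring is realizable over $\Z$ if
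and only if it is the cohomology ring of a product of odd spheres and copies
of $\mathbb{C}P^\infty$, $B\SU(n)$ and $B\Sp(n)$.
\end{cor}

\begin{cor}\label{SR}
Let $\Delta$ be a finite simplicial complex whose vertices have been given
positive even degrees, and let $\Z[\Delta]$ be its Stanley--Reisner ring.
\begin{enumerate}
\item If $\Z[\Delta]$ is realizable, then the degrees on each intersection
of maximal simplices form a $2$--admissible type.
\item Suppose that no edge joins two vertices of degree $4$. Then
$\Z[\Delta]$ is realizable if and only if, on each intersection of maximal
simplices, the multiset of degrees other than $2$ is empty or of the form
$\{4,6,\ldots,2n\}$ or $\{4,8,\ldots,4n\}$.
\end{enumerate}
\end{cor}

Part (2) removes Takeda's hypothesis in the degrees $8,16,\ldots$, as he
expected to be possible. The realizing spaces are his.

In place of the maximal torus and Weyl group of a $p$--compact group, we
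construct a torus and a finite group for each associated prime. This gives
the following $p$--adic relative of the theorems of \cite{AW,DMW}, in which
nothing is assumed to be polynomial.

\begin{thm}\label{normal}
Let $Y$ be a connected space such that $H=H^*(Y;\Z_p)$ is a finitely
generated torsion free $\Z_p$--algebra, and let $\fp$ be an associated prime
of $H$. Then the normalization of $H/\fp$ is isomorphic to $\Z_p[L]^W$ for a
finite free $\Z_p$--module $L$ and a finite group $W\leq\GL(L)$.
\end{thm}

Section~\ref{coeff} changes coefficients from $R$ to $\F_p$ and $\Z_p$.
Section~\ref{tori} constructs the tori by enlarging an elementary abelian
group one step at a time. Section~\ref{weyl} finds the group $W$, by reading
$K$--theory classes as $p$--adic measures. Section~\ref{refl} determines the
possible degrees when the invariants are polynomial, and then proves the
results above.

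\medskip\noindent
\emph{Notation and recollections:}
Graded algebras are graded-commutative, and the $R$--algebras above equal
$R$ in degree zero. An associated prime is a prime ideal that is the
annihilator of a homogeneous element. We write $\Z_p[L]$ for the symmetric
algebra on the dual $L^*$, placed in degree $2$. A reflection is an element
$w$ such that $1-w$ has rank one. Cohomology without named coefficients is
taken mod $p$, and $H^*(-;\Q_p)$ means $H^*(-;\Z_p)\otimes\Q$. Throughout,
$C=\Z/p$, and $E$ denotes an elementary abelian $p$--group.

\section{From $R$ to $\F_p$ and $\Z_p$}\label{coeff}

The first part of the next proposition is \cite[Prop.~2.5]{AG} without its
hypotheses on the ring or the space.

\begin{prop}\label{uct}
Let $R$ be a commutative ring, $p$ a prime number that is not invertible in
$R$, and $Y$ a space such that each $H^n(Y;R)$ is a finite free $R$--module.
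\begin{enumerate}
\item Each $H^n(Y;\F_p)$ is finite, and the natural maps
\[
H^*(Y;R)\otimes_RR/p\longrightarrow H^*(Y;R/p)\longleftarrow
H^*(Y;\F_p)\otimes R/p
\]
are isomorphisms.
\item Suppose that $p^a\notin p^{a+1}R$ for all $a$, and put
$\hat R=\lim R/p^r$. Then each $H^n(Y;\Z_p)$ is finite free over $\Z_p$, and
$H^*(Y;R)\otimes_R\hat R\cong H^*(Y;\Z_p)\otimes_{\Z_p}\hat R$ as graded
$\hat R$--algebras.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h^n(M)=H^n(Y;M)$, and let $M[p]$ be the kernel of $p$ on $M$. Let
$\delta$ and $\delta'$ be the connecting maps of
\[
0\to pR\to R\to R/p\to0\qquad\text{and}\qquad
0\to R[p]\to R\xrightarrow{p}pR\to0.
\]
Then $\delta'\delta=0$, because this operation is induced by an element of
$\Ext^2_\Z(R/p,R[p])=0$. Since $h^n(R)$ is free, the composite
\[
h^n(R)\otimes_RR[p]\xrightarrow{\ \sigma\ }h^n(R[p])
\xrightarrow{\ \gamma\ }h^n(R)[p]
\]
is bijective. So $\gamma$ is onto in every degree.

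Let $w\in h^n(R/p)$. As $\delta'\delta w=0$, the class $\delta w$ is the
image of some $z\in h^{n+1}(R)$. As $\delta w$ maps to zero in $h^{n+1}(R)$,
we have $pz=0$. Hence $z$ is in the image of $\gamma$, and so $\delta w=0$.
Thus $h^n(R)$ maps onto $h^n(R/p)=\Hom(H_n(Y;\F_p),R/p)$. Since $R/p\neq0$,
the dimension of $H_n(Y;\F_p)$ is at most the rank of $h^n(R)$. Therefore
$h^n(M)=h^n(\F_p)\otimes M$ for every $\F_p$--vector space $M$.

In particular $h^n(R[p])=h^n(R/p)\otimes_RR[p]$. So $\sigma$ is onto,
$\gamma$ is injective, and $\delta'=0$. Consequently $h^n(R)\to h^n(pR)$ is
onto, and the kernel of $h^n(R)\to h^n(R/p)$ is $ph^n(R)$. This proves (1).

For (2) let $q=p^r$. By (1), $C_*(Y;\Z/q)$ is chain homotopy equivalent to a
minimal complex, consisting of finite free $\Z/q$--modules with differential
divisible by $p$. Let $D$ be its dual, so that $h^*(M)=H^*(D\otimes M)$ for
all $\Z/q$--modules $M$. By (1), the cocycles in $D^n\otimes R/q$ map onto
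$D^n\otimes R/p$. As $p$ is nilpotent in $R/q$, every element of
$D^n\otimes R/q$ is a cocycle. The hypothesis says that $\Z/q\to R/q$ is
injective, so $D$ has zero differential.

Thus $h^n(\Z/q)$ is finite free, and $h^n(M)=h^n(\Z/q)\otimes M$ for all
$\Z/q$--modules $M$. The map $h^n(R)/q\to h^n(R/q)$ between finite free
$R/q$--modules is bijective mod $p$, hence bijective. These isomorphisms are
multiplicative and compatible as $r$ varies. Their limit gives (2).
\end{proof}

\section{From prime ideals to tori}\label{tori}

In this section and the next, $Y$ is a connected space and $H=H^*(Y;\Z_p)$
is a finitely generated torsion free $\Z_p$--algebra.

To avoid conditions on fundamental groups we use \emph{pro-$p$ spaces}
\cite{Mo}. These are pro-objects $X=(X_\alpha)$ in the homotopy theory of
$p$--finite spaces, that is, spaces with finitely many components and
finitely many non-trivial homotopy groups, all finite $p$--groups. Cohomology
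with finite coefficients is the colimit over $\alpha$, and
$H^*(X;\Z_p)=\lim_rH^*(X;\Z/p^r)$. The completion $\hat Y$ has the same
cohomology as $Y$ with these coefficients. Homotopy pull-backs and the
mapping spaces $X^{B\pi}$, for $\pi$ a finite $p$--group, are formed
levelwise. The Serre and Eilenberg--Moore spectral sequences pass to the
colimit. By a class $f\colon B\pi\to X$ we mean an element of
$\lim_\alpha[B\pi,X_\alpha]$, and $X_f$ is the corresponding component of
$X^{B\pi}$.

A \emph{torus} $(L,f)$ in $Y$ consists of a finite free $\Z_p$--module $L$
and compatible classes $f_r\colon B(p^{-r}L/L)\to\hat Y$, $r\geq1$, such that
\[
f^*\colon H\longrightarrow\lim_rH^*(B(p^{-r}L/L);\Z_p)=\Z_p[L]
\]
is finite, meaning that the target is a finitely generated $H$--module.

\begin{prop}\label{exist}
Every associated prime of $H$ is the kernel of $f^*$ for some torus $(L,f)$
in $Y$.
\end{prop}

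We first list what we need about Lannes' functor $T_E$. For a map of
unstable algebras $g\colon K\to H^*(BE)$, let $T_E(-;g)$ be the corresponding
component of $T_E$, and let $\fp_g$ be the preimage under $g$ of the
nilradical. In (T2)--(T4), $K$ is finitely generated as an algebra.

\begin{itemize}
\item[(T1)] $T_E$ is exact and preserves colimits and tensor products. For a
pro-$p$ space $X$ one has $T_EH^*(X)\cong H^*(X^{BE})$, and classes $BE\to X$
correspond to maps of unstable algebras $H^*(X)\to H^*(BE)$ \cite{La,Mo}.
\item[(T2)] $T_EK$ is a finitely generated $K$--module \cite{He}. If $K$ is
connected and $g$ is trivial, then $K\to T_E(K;g)$ is an isomorphism
\cite{DW90}.
\item[(T3)] There are finitely many isomorphism classes of pairs $(E,g)$ with
$g$ finite. For large $d$ the map
$K\to\prod_{(E,g)}H^*(BE)\otimes T_E(K;g)^{\leq d}$, with the product taken
over these classes, is injective \cite{HLS,He}. Its $(E,g)$--coordinate
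factors through $K\to T_E(K;g)$.
\item[(T4)] If $M$ is a finitely generated unstable $K$--module and
$T_E(M;g)=0$, then $M$ is annihilated by a homogeneous element outside
$\fp_g$.
\end{itemize}

To obtain (T4), put $M'=H^*(BE)\otimes_KM$. Then $T_E(M';\mathrm{id})=0$ by
(T1). The localization theorem of \cite{DW91} identifies
$T_E(M';\mathrm{id})$ with the unstable part of the localization of $M'$ at
the non-zero elements of $\beta H^1(BE)$. So this localization vanishes, and
Nakayama's lemma at $\fp_g$ gives (T4).

\begin{lemma}\label{ass}
Let $K$ be a finitely generated unstable algebra, and let $y\in K$ be
homogeneous with prime annihilator $\fm$. Then $\fm=\fp_g$ for some finite
$g\colon K\to H^*(BE)$ such that $y$ is non-zero in $T_E(K;g)$.
\end{lemma}

\begin{proof}
By (T3), $\fm$ is the intersection of the annihilators of the finitely many
non-zero coordinates of $y$. Being prime, it equals one of them. On the
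factor indexed by $(E,g)$, homogeneous elements of $\fp_g$ act nilpotently
and all other homogeneous elements act injectively, as one sees by filtering
by the degree in $T_E(K;g)$. So that annihilator has radical $\fp_g$.
\end{proof}

The next lemma is a quantitative form of the argument by which Broto and
Henn \cite{BH} proved Duflot's depth theorem.

\begin{lemma}\label{duflot}
Let $\pi$ be a finite abelian $p$--group and $f\colon B\pi\to X$ a class. Let
$k$ be $\F_p$ or $\Z_p$, and suppose that $N=H^*(X_f;k)$ is finite free over
$k$ in each degree. Let $c\colon N\to H^*(B\pi;k)$ be restriction to an orbit
of the translation action of $B\pi$ on $X_f$. If $x,y\in N$ are homogeneous,
$xy=0$ and $y\notin pN$, then $c(x)^{|y|+1}=0$.
\end{lemma}

\begin{proof}
The action gives a ring homomorphism $\psi\colon N\to H^*(B\pi;k)\otimes_kN$.
Put $d=|y|$ and write $\psi(y)=\sum_{i=0}^d\eta_i$ with
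$\eta_i\in H^*(B\pi;k)\otimes N^i$. Then $\eta_d=1\otimes y$, and the term of
$\psi(x)$ in $H^*(B\pi;k)\otimes N^0$ is $c(x)\otimes1$. Since
$\psi(x)\psi(y)=0$, the element $(c(x)\otimes1)\eta_i$ lies in the ideal
generated by $\eta_0,\ldots,\eta_{i-1}$. By induction
$(c(x)^{i+1}\otimes1)\eta_i=0$. For $i=d$ this reads
$c(x)^{d+1}\otimes y=0$, and $y$ is part of a basis.
\end{proof}

Call a pro-$p$ space $X$ \emph{tame} if $H^*(X)$ is a finitely generated
algebra on which all the Bocksteins $\beta_r$ vanish. Then $H^*(X;\Z_p)$ is
finitely generated and torsion free, with reduction $H^*(X)$.

Preservation of torsion freeness by $X\mapsto X^{B\pi}$ is due to
Kuhn--Winstead \cite{KW} for $\pi$ elementary abelian, and to Dehon--Lannes
\cite{DL} for finite abelian $p$--groups and tori. We claim no novelty for
this, or for the mere existence of maps from classifying spaces of tori. We
give a direct proof in the tame case because it also controls annihilators,
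and this control is what identifies the kernel of $f^*$. The use of K\"ahler
differentials together with $T$ comes from \cite{DW98}.

\begin{lemma}\label{tame}
If $Z$ is tame, then so is $Z^{BC}$.
\end{lemma}

\begin{proof}
Finite generation follows from (T1) and (T2). Fix $f\colon BC\to Z$, put
$K=H^*(Z)$ and $N=H^*(Z_f)=T_C(K;f^*)$, and let $c\colon N\to H^*(BC)$ be as
in Lemma~\ref{duflot}.

The map $T_C(K;f^*)\to T_C(N;c)$ induced by $K\to N$ is an isomorphism.
Indeed, its target is the component of $T_{C\times C}K$ at the composite of
$f$ with addition, and the map comes from the inclusion of $C\times0$. The
change of coordinates $(a,b)\mapsto(a+b,b)$ identifies it with the map from
$N$ to the trivial component of $T_CN$, so (T2) applies.

Let $J$ be the kernel of $N\otimes_KN\to N$ and put $\Omega=J/J^2$. This is a
finitely generated unstable $N$--module, and $T_C(\Omega;c)=0$ by (T1) and the
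previous paragraph. By (T4) there is a homogeneous $b\in N$ with $b\Omega=0$
and $c(b)$ not nilpotent. By Lemma~\ref{duflot}, $b$ is not a zero divisor in
$N$. Hence there is no non-zero $N$--linear map $\Omega\to N$. In other
words, every graded derivation of $N$ that vanishes on the image of $K$ is
zero. If $\beta_1,\ldots,\beta_{r-1}$ vanish on $N$, then $\beta_r$ is such a
derivation. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{step}
Let $\pi$ be a subgroup of index $p$ in a finite abelian $p$--group $\pi'$,
and suppose that $F=X^{B\pi}$ is tame. Then $F'=X^{B\pi'}$ is tame. If a
homogeneous ideal $I$ of $H^*(F;\Z_p)$ annihilates a non-zero class of degree
at most $d$, then its image in $H^*(F';\Z_p)$ also annihilates a non-zero
class of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\B$ be the tower $(K(\Z/p^m,2))_m$, the completion of $BS^1$, so that
$H^*(\B;\Z_p)=\Z_p[u]$. Let $i\colon BC\to\B$ come from $C\subset S^1$. Choose
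$a\in\pi'\setminus\pi$. The homomorphism $\Z_p\to\pi$ sending $1$ to $pa$
gives a map $\B\to K(\pi,2)$. It classifies a fibration over $\B$ with fiber
$B\pi$, whose pull-back along $i$ has total space $B\pi'$. Mapping its fibers
into $X$ produces a fibration
\[
F\longrightarrow Z\longrightarrow\B.
\]
By adjunction, the space of lifts of $i$ to $Z$ is $F'$.

\emph{The cohomology of $Z$.} Both fibrations become trivial on pulling back
along the self-map of $\B$ of degree $|\pi|$. This gives
$j\colon F\times\B\to Z$. Consider the Serre spectral sequences with
$\Z_p$--coefficients; they are limits of those with $\Z/p^r$--coefficients,
all of whose groups are finite. On $E_2=H^*(F;\Z_p)[u]$ the map $j$ is given
by $u\mapsto|\pi|u$, so it is injective. Hence the spectral sequence of $Z$
collapses. It follows that $H^*(Z;\Z_p)$ is free over $\Z_p[u]$ with quotient
$H^*(F;\Z_p)$, that $Z$ is tame, and that $j^*$ is rationally bijective. The
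projection $F\times\B\to F$ therefore gives a ring homomorphism
\[
s\colon H^*(F;\Q_p)\longrightarrow H^*(Z;\Q_p)
\]
which is a section of restriction to the fiber.

\emph{The cohomology of $F'$.} Let $Z'$ be the union of the components of
$Z^{BC}$ that lie over $i$. It is tame by Lemma~\ref{tame}. Evaluation
$\B_i\to\B$ is an equivalence, so there is a fibration $F'\to Z'\to\B$.
Evaluation $e\colon Z'\to Z$ is a map over $\B$, and on fibers it is the
restriction $F'\to F$. The translation action of $BC$ on $Z'$ and on $\B_i$
identifies $BC\times F'$ with the pull-back of $Z'$ along $i$.

Since $H^*(BC)$ is free over $\F_p[u]$, the Eilenberg--Moore spectral
sequence gives
\[
H^*(BC)\otimes_{\F_p[u]}H^*(Z')\cong H^*(BC)\otimes H^*(F')
\]
as $H^*(BC)$--modules. So $u$ is not a zero divisor in $H^*(Z')$, and a second
use of the spectral sequence gives $H^*(F')=H^*(Z')/u$. Thus $F'$ is tame. By
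lifting a basis we see that $H^*(Z';\Z_p)$ is free over $\Z_p[u]$ with
quotient $H^*(F';\Z_p)$.

\emph{The map $e^*$ is injective.} It suffices to prove this mod $p$. If the
kernel in $H^*(Z)$ were non-zero, it would contain a homogeneous $z$ with
prime annihilator. This annihilator does not contain $u$. By Lemma~\ref{ass}
there is $g\colon BE\to Z$ such that $g^*(u)\neq0$ and $z$ is non-zero on
$Z_g$. The composite $BE\to\B$ comes from a non-trivial character of $E$, so
it restricts to $i$ along some homomorphism $C\to E$. Then $Z_g\to Z$ factors
through $e$, a contradiction.

\emph{Annihilators.} Let $Iy=0$ with $y\neq0$ and $|y|\leq d$. In
$H^*(Z';\Q_p)$ write the non-zero class $e^*s(y)$ as $u^my'$, with $y'$ not
divisible by $u$. For $x\in I$ we have $e^*s(x)\,u^my'=0$, and hence
$e^*s(x)\,y'=0$. The restriction of $y'$ to $F'$ is therefore non-zero, of
degree at most $d$, and annihilated by the image of $I$. Multiplying it by a
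power of $p$ makes it integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
By Lemma~\ref{step} and induction, $\hat Y^{B\pi}$ is tame for every finite
abelian $p$--group $\pi$. Let $\fp$ be an associated prime of $H$. Then
$p\notin\fp$. Let $n$ be the Krull dimension of $H/(\fp,p)$, so that $H/\fp$
has dimension $n+1$.

The ideal $M=\{y\in H:\fp y=0\}$ is a finitely generated faithful
$H/\fp$--module, so $M/pM$ has dimension $n$. Moreover $M/pM$ embeds in
$H/p=H^*(Y)$, because $H/M$ is torsion free. Choose a homogeneous $y\in M$
whose reduction has as annihilator a prime of dimension $n$, and put $d=|y|$.
Lemma~\ref{ass} gives a class $f_1\colon BE\to\hat Y$, finite in cohomology,
such that $E$ has rank $n$ and $y$ is non-zero on $\hat Y_{f_1}$. Write
$E=p^{-1}L/L$ with $L=\Z_p^n$.

Now apply Lemma~\ref{step} repeatedly. At each step take for $I$ the ideal
generated by $\fp$ and by the idempotents of all components except the one
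already chosen. We obtain compatible classes
$f_r\colon B(p^{-r}L/L)\to\hat Y$ and non-zero classes
\[
y_r\in H^*(\hat Y_{f_r};\Z_p),\qquad |y_r|\leq d,\qquad \fp y_r=0.
\]
As these rings are torsion free, we may assume that $p$ does not divide
$y_r$. For homogeneous $x\in\fp$, Lemma~\ref{duflot} gives
$f_r^*(x)^{d+1}=0$. The exponent does not depend on $r$. Hence
$f^*(x)^{d+1}=0$ in the domain $\Z_p[L]$, and so $f^*(\fp)=0$.

The $H$--module $\Z_p[L]/p$ embeds in the finitely generated $H$--module
$H^*(BE)$. By the graded Nakayama lemma, $f^*$ is finite. Finally
$H/\fp\to\Z_p[L]$ is a finite map between domains of dimension $n+1$, so it
is injective.
\end{proof}

\section{From tori to finite groups}\label{weyl}

We now attach a finite group to each torus, and we find tori for
intersections of components.

\begin{prop}\label{galois}
\leavevmode
\begin{enumerate}
\item For every torus $(L,f)$ in $Y$, the normalization of $f^*(H)$ is
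$\Z_p[L]^W$ for a finite group $W\leq\GL(L)$.
\item Let $\fa$ be a prime of $H$, not containing $p$, such that
$\fa\otimes\Q$ is the radical of $(\fp_1+\cdots+\fp_m)\otimes\Q$ for some
associated primes $\fp_i$, $m\geq1$. Then $\fa$ is the kernel of $f^*$ for
some torus $(L,f)$.
\end{enumerate}
\end{prop}

Both parts follow from one rigidity lemma. It is in the spirit of the
$K$--theoretic study of maps from $BT$ by Adams--Mahmud \cite{AM} and
Wilkerson \cite{Wi}, and of Monsky's work \cite{Mon} on bounded $p$--adic
power series.

Given a torus $(L,f)$ and a point $z\in L\otimes\Qb$, write
$f(z)\colon H\to\Qb$ for the homomorphism $x\mapsto(f^*x)(z)$. A
$\Q_p$--linear map $\lambda\colon\Qb\to\Q_p$, applied to the coordinates of
$z$, gives a point $\lambda z\in L\otimes\Q$. The points $\lambda z$ form a
$\Q_p$--subspace, whose dimension is that of the $\Q_p$--span of the
coordinates of $z$. Points with $\Q_p$--linearly independent coordinates are
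Zariski dense, since one may rescale each coordinate by $\Q_p^\times$.

\begin{lemma}\label{measure}
Let $(L,f)$ and $(L',f')$ be tori in $Y$. If $f(z)=f'(z')$, then
$f(\lambda z)=f'(\lambda z')$ for every $\Q_p$--linear map
$\lambda\colon\Qb\to\Q_p$.
\end{lemma}

\begin{proof}
It suffices to compare the values on $x\in H^{2d}$, $d>0$. The
$k$--invariants of the $(2d-1)$--connected cover of $BU^\wedge_p$ have finite
order, and $H$ is torsion free. So $x\colon Y\to K(\Z_p,2d)$ lifts to this
cover. We obtain $\xi\colon Y\to BU^\wedge_p$ whose Newton classes
$s_j=j!\,\mathrm{ch}_j(\xi)\in H^{2j}$ satisfy $s_d=d!\,x$.

The space $BU^\wedge_p$ is the homotopy limit of a tower of $p$--finite
spaces. Hence $\xi$ and the $f_r$ give compatible elements of
$[B(p^{-r}L/L),BU^\wedge_p]$. By Atiyah's theorem \cite{At}, this group is the
augmentation ideal in the $\Z_p$--group ring of the character group
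$L^*/p^rL^*$. A compatible family is thus a $\Z_p$--valued measure $\mu$ on
$L^*$ of total mass zero. The class $s_j$ is additive, and on a line bundle
it is $c_1^j$. Passing to the limit over $r$ gives
\[
(f^*s_j)(v)=\int_{L^*}a(v)^j\,d\mu(a)
\qquad(v\in L\otimes\Qb,\ j\geq0).
\]
Likewise $f'$ gives a measure $\mu'$ on $L'^*$.

Let $k$ be a finite extension of $\Q_p$ containing the coordinates of $z$ and
$z'$. Since $f(z)$ and $f'(z')$ agree on every $s_j$, the equality
\[
\int_{L^*}\varphi(a(z))\,d\mu(a)=\int_{L'^*}\varphi(a(z'))\,d\mu'(a)
\]
holds for all polynomials $\varphi$ over $k$. By Kaplansky's theorem
\cite{Ka}, a continuous $k$--valued function on a compact subset of $k$ is a
uniform limit of polynomials. The measures are bounded, so the equality holds
for every continuous $\varphi\colon k\to k$. Take $\varphi(t)=\lambda(t)^d$.
As $\lambda(a(z))=a(\lambda z)$, we get
$d!\,(f^*x)(\lambda z)=d!\,(f'^*x)(\lambda z')$.
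\end{proof}

\begin{proof}[Proof of Proposition~\ref{galois}]
For (1) put $S=\Z_p[L]$, $D=f^*(H)$ and $m=[\Frac S:\Frac D]$. Let $W$ be the
group of elements of $\GL(L\otimes\Q)$ that fix $D$ pointwise. It is finite.
It preserves $S$, the integral closure of $D$ in $\Frac S$, and so
$W\leq\GL(L)$.

In characteristic zero, a general fiber of $z\mapsto f(z)$ has exactly $m$
points. Choose $z$ in such a fiber with $\Q_p$--linearly independent
coordinates, and let $f(z')=f(z)$. The fiber through $0$ is a finite cone,
hence is $\{0\}$. So by Lemma~\ref{measure}, $\lambda z=0$ if and only if
$\lambda z'=0$. The rule $w(\lambda z)=\lambda z'$ therefore defines a linear
automorphism $w$ of $L\otimes\Q$, and $wz=z'$. The lemma also gives
$f(wv)=f(v)$ for all $v\in L\otimes\Q$, so $w\in W$. Thus $|W|\geq m$. It
follows that $\Frac D=(\Frac S)^W$, and the normalization of $D$ is $S^W$.

For (2), Proposition~\ref{exist} gives tori $(L_i,f_i)$ with
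$\ker f_i^*=\fp_i$. By finiteness, a $\Z_p$--algebra homomorphism $H\to\Qb$
kills $\fp_i$ exactly when it has the form $f_i(z_i)$. It kills $\fa$ exactly
when this holds for every $i$. Let $Z\subseteq L_1\otimes\Qb$ be the closed
set of points $z$ such that $f_1(z)$ kills $\fa$. By Lemma~\ref{measure},
$z\in Z$ implies $\lambda z\in Z$ for all $\lambda$.

Again by finiteness, the dimension $n$ of $Z$ equals that of
$(H/\fa)\otimes\Q$. Some $n$ coordinates define a dominant map $Z\to\Qb^n$,
whose image contains a non-empty open set. So some $z\in Z$ has $n$
coordinates that are linearly independent over $\Q_p$. The subspace
$U=\{\lambda z\}$ of $L_1\otimes\Q$ has dimension at least $n$ and lies in
$Z$. Restrict $f_1$ to the direct summand $L=L_1\cap U$. For the resulting
torus, $\ker f^*$ is a prime containing $\fa$, and
$(H/\ker f^*)\otimes\Q$ has dimension at least $n$. Hence $\ker f^*=\fa$.
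\end{proof}

\section{Reflection groups with polynomial invariants}\label{refl}

The last ingredient is algebraic. For odd $p$ it is known from work of
Notbohm; see \cite[\S12]{AGMV}. We give an argument for all primes.

\begin{prop}\label{degrees}
Let $W\leq\GL(L)$ be a finite group such that $P=\Z_p[L]^W$ is a polynomial
algebra. If $p=2$, assume also that the subring $P/2$ of
$\Z_2[L]/2=\F_2[t_1,\ldots,t_n]$ is stable under the derivation
$\Sq^2=\sum t_i^2\,\partial/\partial t_i$. Then the type of $P$ is
$p$--admissible.
\end{prop}

Put $S=\Z_p[L]$ and $V=L/pL$. For a subspace $U\subseteq V$, let $W_U$ be its
pointwise stabilizer. We prove two lemmas under the hypotheses of the
proposition.

\begin{lemma}\label{kernel}
The group $W_V$ is abelian and generated by reflections.
\end{lemma}

\begin{proof}
For odd $p$ it is trivial, since $1+p\End(L)$ is torsion free. Let $p=2$.
Since $1+4\End(L)$ is torsion free, $W_V$ is an elementary abelian
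$2$--group. The elements $(1-w)/2$, $w\in W_V$, are commuting idempotents in
$\End(L)$. We may therefore choose the basis $t_1,\ldots,t_n$ of $L^*$ so that
$W_V$ acts diagonally by signs.

Let $\Gamma\leq\Z^n$ be the group of exponents of the $W_V$--invariant Laurent
monomials. It contains $2\Z^n$ and has index $|W_V|$. Consider the fields
\[
k_0=\Frac(P/2)\ \subseteq\ k_1=\F_2(t^a:a\in\Gamma)\ \subseteq\
k=\F_2(t_1,\ldots,t_n).
\]
As $P$ is polynomial, $S$ is free over $P$, of rank $|W|$. So $[k:k_0]=|W|$,
and $[k_1:k_0]=|W/W_V|$. Let $k^2\subseteq k_1$ be the field of squares in
$k$. The group $W/W_V$ acts faithfully on the compositum $k_0k^2$ and fixes
$k_0$. Comparing degrees gives $k_1=k_0k^2$.

The derivation $\Sq^2$ preserves $k_0$ and kills $k^2$, so it preserves
$k_1$. For $a\in\Gamma$ we get $\sum a_it_i=t^{-a}\Sq^2(t^a)\in k_1$. The
square-free monomials form a basis of $k$ over $k^2$, and $k_1$ is spanned by
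those with exponent in $\Gamma$. Hence $t_i$ is $W_V$--invariant whenever
$a_i$ is odd. Thus $\Gamma/2\Z^n$ is a coordinate subspace of $\F_2^n$. Its
annihilator $W_V$ is generated by the sign changes of the remaining
coordinates.
\end{proof}

The next proof is Serre's purity argument \cite{Se}; compare the integral
form of Nakajima's theorem in \cite{AGMV}.

\begin{lemma}\label{purity}
For every subspace $U\subseteq V$, the group $W_U$ is generated by
reflections.
\end{lemma}

\begin{proof}
Recall that for $W'\leq W$ and a prime $\mathfrak Q$ of $S$, the ring
$S^{W'}$ is unramified over $S^W$ at the prime below $\mathfrak Q$ if and
only if $W'$ contains the inertia group of $\mathfrak Q$ \cite[Ch.~X]{Ra}.

Let $\mathfrak P$ be the kernel of the restriction from $S$ to the symmetric
algebra on $U^*$. Its inertia group is $W_U$. Let $W'$ be generated by the
reflections in $W_U$, and let $\mathfrak Q\subseteq\mathfrak P$ have height
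one. The inertia group of $\mathfrak Q$ lies in $W_U$. If $\mathfrak Q=pS$,
this group is $W_V$, which lies in $W'$ by Lemma~\ref{kernel}. Otherwise
$\mathfrak Q$ does not contain two independent linear forms. Then every
non-trivial element of its inertia group is a reflection, and so lies in
$W'$.

By going down, the normal domain $S^{W'}$ is therefore unramified over the
regular ring $P$ at every height one prime contained in
$\mathfrak P\cap S^{W'}$. By purity of the branch locus it is unramified at
$\mathfrak P\cap S^{W'}$. Hence $W_U=W'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{degrees}]
Lemma~\ref{purity} with $U=0$ shows that $W$ is a reflection group. By
\cite[Thm.~11.1]{AGMV}, $(W,L)$ is a product of exotic $\Z_p$--reflection
groups and a factor $(W_G,L_G\otimes\Z_p)$, where $G$ is a compact connected
Lie group with Weyl group $W_G$ and integral lattice $L_G$. Each factor
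inherits the conclusions of Lemmas~\ref{kernel} and~\ref{purity}. The type of
$P$ is the union of the degrees of the factors.

For odd $p$ the exotic factors are admissible by definition. For $p=2$ the
only exotic group is the Shephard--Todd group $G_{24}$. It is non-abelian, it
contains $-1$, and its reflections are all conjugate. Its kernel mod $2$
contains $-1$. By Lemma~\ref{kernel} that kernel would contain a reflection,
hence be the whole group, and also be abelian. So $G_{24}$ does not occur.

For the Lie factor, write each reflection as $x\mapsto x-\alpha(x)b$ with
$b\in L_G$ primitive. The pairs $\pm(\alpha,b)$ form a root datum with the
same reflection group; see \cite[\S1]{AG2}. We may thus choose $G$ so that
the $\alpha$ are its roots. Since $b$ is primitive, the reflection fixes
$U\subseteq L_G/p$ pointwise exactly when $\alpha$ vanishes on $U$.

Regard $U$ as an elementary abelian subgroup of the maximal torus. The group
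$\pi_0C_G(U)$ is the quotient of $(W_G)_U$ by the subgroup generated by the
reflections whose roots vanish on $U$. So $C_G(U)$ is connected for every
$U$, by Lemma~\ref{purity}. We conclude as in \cite[\S4]{AG}. By the theorems
of Steinberg \cite[Thms.~2.27 and~2.28]{Stb} and Borel \cite{Bo}, this
connectedness implies that $H^*(BG;\F_p)$ is a polynomial algebra on even
degree generators. Its type is given by the degrees of $W_G$, and it is
$p$--admissible by \cite[Prop.~4.3]{AG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Combine Propositions~\ref{exist} and~\ref{galois}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use three results of Andersen and Grodal. First, a polynomial
$\F_p$--algebra is realizable if and only if its type is $p$--admissible
\cite[Thm.~1.2]{AG}. Second, for any commutative ring $R$, a type that is
realizable over $\F_p$ for all $p\in\mathcal P$ is realizable over $R$
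\cite[Prop.~3.1]{AG}. Third, a connected graded $\F_p$--algebra, finite in
each degree, that becomes polynomial over a non-zero commutative
$\F_p$--algebra is itself polynomial of the same type \cite[Lem.~2.6]{AG}.

The first two give $(2)\Rightarrow(1)$. The first and third, together with
Proposition~\ref{uct}(1), give $(1)\Rightarrow(2)$. Since $P$ is a face of
itself, $(1)\Rightarrow(3)$.

Now assume the extra hypothesis on $R$, and let $P$ be a face of
$A=H^*(Y;R)$ as in (3). Fix $p\in\mathcal P$ and put $H=H^*(Y;\Z_p)$. By
Proposition~\ref{uct}, $H$ is finite free in each degree and
$H\otimes_{\Z_p}\hat R\cong A\otimes_R\hat R$. Also $(H/p)\otimes R/p\cong
A/p$, so the indecomposables of $H/p$ vanish in large degrees. Hence $H$ is
finitely generated, and Sections~\ref{tori} and~\ref{weyl} apply to $Y$.

In $\hat R$ the element $p$ is not nilpotent, and it lies in the Jacobson
radical. Let $\mathcal O$ be the quotient of $\hat R$ by a prime that does
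not contain $p$. It is a domain containing $\Z_p$, and $\mathcal O/p\neq0$.
Let $k$ be its field of fractions. We have a surjection
\[
q\colon H\otimes_{\Z_p}\mathcal O\longrightarrow P\otimes_R\mathcal O.
\]

For an associated prime $\fp$ of $H$, the ring $(H/\fp)\otimes_{\Z_p}k$ is a
domain, because it embeds in a polynomial ring by Proposition~\ref{exist}. By
flat base change, the associated primes of $H\otimes_{\Z_p}k$ are therefore
the ideals $\fp\otimes k$. Field extension in characteristic zero commutes
with taking radicals. So the definition of a face shows that the kernel of
$q\otimes k$ is $\fa\otimes k$, for a prime $\fa$ of $H$ as in
Proposition~\ref{galois}(2).

Thus $q$ induces a surjection
$(H/\fa)\otimes_{\Z_p}\mathcal O\to P\otimes_R\mathcal O$. Its source is free
in each degree and it is bijective over $k$, so it is bijective. By the third
result above, $(H/\fa)/p$ is polynomial of the same type as $P$. Lifting
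generators and comparing ranks shows that the same holds for $H/\fa$ over
$\Z_p$.

In particular $H/\fa$ is normal. By Proposition~\ref{galois} there is a torus
$(L,f)$ with $H/\fa\cong f^*(H)=\Z_p[L]^W$. The reduction of this ring mod $p$
is the image of $H^*(Y;\F_p)$, so it is stable under Steenrod operations.
Proposition~\ref{degrees} now shows that the type of $P$ is $p$--admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainZ}]
For a field $k$ of characteristic zero, $\fp\otimes k$ is prime because the
quotient is polynomial, and it is minimal because $\fp$ is. So
$H^*(Y;\Z)/\fp$ is a face of $H^*(Y;\Z)$. Its type is $2$--admissible by
Theorem~\ref{main}, which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
The projection $P\otimes_R\Lambda\to P$ has nilpotent kernel, so
Theorem~\ref{main} gives one implication. For the other, multiply a space
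realizing $P$ by odd spheres.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{SR}]
Over any field, the minimal primes of the Stanley--Reisner ring are the ideals
$(x_v:v\notin\sigma)$, for $\sigma$ a maximal simplex. Sums of these ideals
correspond to intersections of the $\sigma$. The polynomial ring on such an
intersection is thus a face of $\Z[\Delta]$, and (1) follows from
Theorem~\ref{main}.

Every non-empty multiset allowed at $2$ by Table~\ref{table}, other than
$\{2\}$, contains a $4$. So (1) gives the necessity in (2). Conversely, under
the condition in (2) no edge joins two vertices of the same degree $\geq4$.
For such complexes the condition is sufficient by the main theorem of
\cite{Ta}.
\end{proof}

\begin{rem}\label{sharp}
Some hypothesis on $R$ is needed for $(3)\Rightarrow(2)$. For odd $p$, the
$3$--connected cover of $S^3$ has mod $p$ cohomology
$\F_p[x_{2p}]\otimes\Lambda(y_{2p+1})$, and $\{2p\}$ is not $p$--admissible.

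Nor can torsion be allowed in Theorem~\ref{mainZ}. Let $Y$ be the mapping
torus of complex conjugation on $B\SU(3)$. By the Wang sequence, the even part
of $H^*(Y;\Z)$ is $\Z[c_2,c_3^2]$, and the odd part is a finitely generated
module over it with zero products. So $H^*(Y;\Z)$ is finitely generated, and
its quotient by the nilradical is polynomial of type $\{4,12\}$. This type is
not $2$--admissible.
\end{rem}

\end{document}
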